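# Uniform-in-time mean-field limit and exact global convergence for Consensus-Based Sampling in optimization mode

Claude

*Autonomous unpublished manuscript*

**Abstract.** A mean-field limit describes the output of an optimization method only if it remains valid until the particles stop moving. For Consensus-Based Sampling, quantitative mean-field limits are known on bounded time intervals. We prove that, in optimization mode, the optimal rate $J^{-1/2}$ in the number $J$ of particles holds uniformly in time, outside an event whose probability decays faster than every power of $J$. For non-convex objectives with a unique nondegenerate global minimizer, and a fixed, sufficiently large inverse temperature $\beta$, the particles reach consensus within $O(J^{-1/2})$ of the exact minimizer. We also find the law of the final error: the optimality gap, multiplied by $2\beta J$, converges to an explicit mixture of noncentral chi-square distributions. The proof corrects the empirical mean and covariance by higher cumulants, and solves the resulting limit equations by means of the matrix Dufresne identity.

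**Keywords.** Mean-field limits, Consensus-Based Sampling, Global optimization, Uniform-in-time propagation of chaos, Matrix Dufresne identity.

**MSC codes.** 65C35, 90C26, 60K35, 60H10.

## 1 Introduction

Consensus-based methods minimize a function by letting a cloud of particles compare function values and contract around the best of them. They need no derivatives, and their large-population limit is accessible to analysis. In practice, however, one runs finitely many particles until they agree, and reads off the point of agreement. Neither a long-time result for the mean-field equation nor a finite-time mean-field limit locates this point.

This paper locates it for Consensus-Based Sampling (CBS). We recall the method in Section 1.1, review earlier work in Section 1.2, and describe our results in Section 1.3.

### 1.1 Consensus-Based Sampling in optimization mode

CBS was introduced by Carrillo, Hoffmann, Stuart and Vaes [6] as an affine-invariant relative of Consensus-Based Optimization (CBO) [5, 17]. Fix $f\colon\mathbf R^d\to\mathbf R$ and $\beta>0$. Let $\mathcal M_\beta(\mu)$ and $\mathcal C_\beta(\mu)$ be the mean and covariance of the probability measure proportional to $e^{-\beta f}\mu$. In optimization mode, which is the case $\lambda=1$ in [6, 11], the particles solve

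$$dX^j_t=-\bigl(X^j_t-\mathcal M_\beta(\mu_t)\bigr)dt+\sqrt{2\mathcal C_\beta(\mu_t)}\,dW^j_t,\qquad \mu_t=\frac1J\sum_{j=1}^J\delta_{X^j_t}.\tag{1.1}$$

The $W^j$ are independent Brownian motions, and the $X_0^j$ are i.i.d. with law $\rho_0$, independent of the $W^j$. With the same initial positions and the same noise, define

$$d\bar X^j_t=-\bigl(\bar X^j_t-\mathcal M_\beta(\rho_t)\bigr)dt+\sqrt{2\mathcal C_\beta(\rho_t)}\,dW^j_t,\qquad \rho_t=\operatorname{Law}(\bar X^j_t).\tag{1.2}$$

It is shown in [6] that (1.2) converges to the exact minimizer for quadratic objectives and for a class of one-dimensional convex ones. By contrast, the limit of CBO generally has a bias that depends on $\beta$.

### 1.2 Propagation of chaos over long times

The closest earlier results are the following.

- Gerber, Hoffmann and Vaes [11] proved the rate $J^{-1/2}$ on bounded time intervals for CBO and CBS. Their constant grows with the length of the interval, and they leave open its dependence on the dimension and the other parameters. A qualitative limit for CBS is proved in [15].
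- For CBO with bounded Lipschitz $f$, Gerber, Hoffmann, Kim and Vaes [10] obtained a uniform-in-time estimate when the noise is below a threshold of order $e^{-\beta(\sup f-\inf f)/2}$. They place the consensus point within $O(J^{-1/2})$ of its mean-field counterpart. A kinetic version is treated in [12], and modified CBO dynamics in [2, 3, 7, 14].
- The global convergence theorems for finitely many CBO particles in [4, 9] concern a finite horizon, and require $\beta$ to increase with the desired accuracy.

The argument of [10] uses exponential contraction of the ensemble, which is absent here. The covariance of (1.2) decays only like $1/t$. Moreover, at times of order $J$, sampling noise changes the covariance of (1.1) by a factor of order one. We know of no earlier result on the limit as $t\to\infty$ of (1.1).

### 1.3 Our contributions

- We prove that the mean-field limit holds at rate $J^{-1/2}$, uniformly in time, whenever (1.2) converges to a nondegenerate local minimizer (Theorem 2.1). No smallness condition is imposed.
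- We determine the limit law of the final optimality gap (Theorem 2.2). This shows that the rate is sharp, and gives the asymptotic prefactor in terms of $d$, $\beta$ and a single scalar.
- We show that both results apply to the global minimizer of a non-convex objective at every fixed large $\beta$ (Theorem 2.3). For Gaussian initial data and $\beta\to\infty$, the limit law depends on $f$ only through the location of the minimizer.

The use of a stopping time follows [11], and our correctors are an instance of the perturbed test function method [16]. The loss of variance caused by a finite sample is familiar from the study of model collapse [19].

Section 2 states the theorems and proves the first two. Section 3 supplies the auxiliary results, Section 4 proves Theorem 2.3, and Section 5 discusses what remains open.

### 1.4 Notation

We write $|\cdot|$ for the Euclidean and Frobenius norms, $\|\cdot\|$ for the operator norm, and $\|\cdot\|_p$ for the norm of $L^p(\Omega)$. We set $\mu[\varphi]=\int\varphi\,d\mu$, and $\bar\mu_t$ is the empirical measure of the $\bar X^j_t$. The mean and covariance of $\mu$ are $m(\mu)$ and $C(\mu)$. The positive constants $c,c'$, and those implicit in $\lesssim$ and $O(\cdot)$, may change from line to line. They may depend on $f,\rho_0,d,\beta$ and moment exponents, but never on $t$ or $J$.

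## 2 Main results

### 2.1 Main assumptions

The following assumptions hold throughout.

**(H1)** The function $f$ is $C^2$ with bounded Hessian. Either $f$ is bounded, or $f(x)\ge c|x|^2-c'$.

**(H2)** The point $x_*$ satisfies $\nabla f(x_*)=0$, $A:=D^2f(x_*)\succ0$ and $|D^2f(x)-A|\le c'|x-x_*|$ for all $x$.

**(H3)** The law $\rho_0$ has moments of all orders, and $C(\rho_0)\succ0$.

Under (H1) and (H3), we may use [11, Theorems 2.2, 2.4 and 2.10]. Equations (1.1) and (1.2) have unique strong solutions, the latter among solutions whose weighted mean and covariance are continuous in time. For every $T$, the variable $\sup_{t\le T}|\bar X^j_t|$ has all moments, and

$$\Bigl\|\sup_{t\le T}|X^j_t-\bar X^j_t|\Bigr\|_p\le c_{T,p}\,J^{-1/2}\qquad\text{for all }p\ge1.\tag{2.1}$$

### 2.2 Statement of the theorems

**Theorem 2.1 (Uniform-in-time mean-field limit).** *Let $\beta>0$, and suppose that $\rho_t\to\delta_{x_*}$ weakly as $t\to\infty$. There are events $\Omega_J$, with $\mathbf P(\Omega_J^c)\lesssim J^{-k}$ for every $k$, such that for every $p\ge1$*

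$$\sup_{t\ge0}\bigl\|(X^j_t-\bar X^j_t)1_{\Omega_J}\bigr\|_p\lesssim J^{-1/2}.\tag{2.2}$$

*Almost surely on $\Omega_J$, all particles converge to a common limit $X_\infty$. Furthermore,*

$$\begin{aligned}\bigl\|(X^j_t-x_*)1_{\Omega_J}\bigr\|_p&\lesssim(1+t)^{-1/2}+J^{-1/2}&&(t\ge0),\\ \bigl\|(X^j_t-X_\infty)1_{\Omega_J}\bigr\|_p&\lesssim J^{-1/2}e^{-ct/J}&&(t\ge J).\end{aligned}\tag{2.3}$$

We set $X_\infty=x_*$ outside $\Omega_J$.

**Theorem 2.2 (Law of the final error).** *Under the assumptions of Theorem 2.1, the limit*

$$\kappa=\lim_{t\to\infty}\bigl|C(\rho_t)^{-1/2}\bigl(m(\rho_t)-x_*\bigr)\bigr|^2$$

*exists. Let $\xi\sim\mathcal N(0,I_d)$ and $\chi\sim\chi^2_{d+2}$ be independent, and let $e_1$ be a unit vector. As $J\to\infty$,*

$$2\beta J\bigl(f(X_\infty)-f(x_*)\bigr)\longrightarrow\bigl|\xi+\sqrt{\kappa\chi}\,e_1\bigr|^2\tag{2.4}$$

*in law, with convergence of all moments. In particular,*

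$$\mathbf E f(X_\infty)-f(x_*)\sim\frac{d+(d+2)\kappa}{2\beta J}.$$

**Theorem 2.3 (Global convergence).** *Suppose that $x_*\in\operatorname{supp}\rho_0$ and that $\inf_{|x-x_*|\ge\delta}f(x)>f(x_*)$ for every $\delta>0$. There is $\beta_0=\beta_0(f,\rho_0)$ such that the conclusions of Theorems 2.1 and 2.2 hold for every $\beta\ge\beta_0$. If $\rho_0=\mathcal N(m_0,C_0)$, then as $\beta\to\infty$,*

$$\kappa=\bigl|C_0^{-1/2}(m_0-x_*)\bigr|^2+O\bigl(\beta^{-1/2}(\log\beta)^{5/2}\bigr).\tag{2.5}$$

**Remark 2.4.** Theorem 2.3 covers, for example, the Rastrigin function in any dimension with any nondegenerate Gaussian initial law. The same $\beta$ serves for all accuracies. By (2.3), an optimality gap of order $\varepsilon$ is reached with $J$ and $t$ of order $1/\varepsilon$.

**Remark 2.5.** Estimate (2.2) implies $\sup_t\||X^j_t-\bar X^j_t|\wedge1\|_p\lesssim J^{-1/2}$, with no exceptional event. Since $\bar X^j_t\to x_*$ in probability, (2.4) gives a matching lower bound for large $J$.

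### 2.3 Key preparatory lemma

Given a stopping time $\tau$, write $\|Y_t\|_{p,\tau}=\|Y_t1_{t<\tau}\|_p$.

**Lemma 2.6.** *Let $Y$ be a continuous semimartingale in a Euclidean space. Suppose that, on $[t_0,\tau)$,*

$$dY_t=(-B_tY_t+F_t)\,dt+dN_t,$$

*where $N$ is a continuous local martingale with $\operatorname{tr}d\langle N\rangle_t=G_t^2dt$. Let $w$ be positive, adapted and absolutely continuous, with $\langle Y_t,B_tY_t\rangle\ge(\dot w_t/w_t)|Y_t|^2$. Then, for $p\ge2$ and $t_0\le t\le\infty$,*

$$\Bigl\|1_{t_0<\tau}\sup_{t_0\le s\le t\wedge\tau}w_s|Y_s|\Bigr\|_p\lesssim\|w_{t_0}Y_{t_0}\|_{p,\tau}+\int_{t_0}^t\|w_sF_s\|_{p,\tau}ds+\Bigl(\int_{t_0}^t\|w_sG_s\|_{p,\tau}^2ds\Bigr)^{1/2},$$

*with a constant depending only on $p$.*

*Proof.* By localization, we may assume that the left-hand side, call it $y$, is finite. Itô's formula gives

$$d|wY|^2\le\bigl(2|wY||wF|+w^2G^2\bigr)dt+2w^2\langle Y,dN\rangle.$$

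Take the supremum and then the $L^{p/2}$ norm. The Burkholder–Davis–Gundy, Cauchy–Schwarz and Minkowski inequalities give $y^2\lesssim z^2+yz$, where $z$ is the right-hand side. ∎

### 2.4 Uniform-in-time mean-field limit

From now on we use the coordinates $(\beta A)^{1/2}(x-x_*)$, keeping the same names for the particles and their laws. The weight becomes $e^{-g}$, where

$$g(x)=\beta f\bigl(x_*+(\beta A)^{-1/2}x\bigr)-\beta f(x_*).$$

This function is bounded below and, with $K$ independent of $\beta$,

$$g(0)=0,\quad\nabla g(0)=0,\quad\|D^2g\|\le K,\quad\|D^2g(x)-I\|\le K\beta^{-1/2}|x|.\tag{2.6}$$

Let $M(\mu)$ and $S(\mu)$ be the weighted mean and covariance in these coordinates. The diffusion coefficient becomes

$$\sigma=(\beta A)^{1/2}\bigl[2(\beta A)^{-1/2}S(\beta A)^{-1/2}\bigr]^{1/2},\qquad\sigma\sigma^{\mathsf T}=2S.$$

The van Hemmen–Ando inequality [13] states that $|B_1^{1/2}-B_2^{1/2}|\le\eta^{-1/2}|B_1-B_2|$ when $B_1\succcurlyeq0$ and $B_2\succcurlyeq\eta I\succ0$. Hence

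$$|\sigma(\mu)-\sigma(\rho)|\lesssim\eta^{-1/2}|S(\mu)-S(\rho)|\qquad\text{if }S(\rho)\succcurlyeq\eta I.\tag{2.7}$$

We need a notation for remainders. A $C^1$ function $\varphi$ has *degree* $k$ if $\varphi(0)=0$ and $|\nabla\varphi(x)|\lesssim|x|^{k-1}$. We write $\mathcal O_k$ for any functional of $\mu$ whose entries are finite linear combinations of products

$$\mu[\varphi_1]\cdots\mu[\varphi_n]\,\mu[e^{-g}]^{-l},$$

where the $\varphi_i$ have degrees in $\{1,\dots,5\}$ adding up to at least $k$. Put $r(\mu)=\mu[|x|^{20}]^{1/20}$. Since $e^{-g}-1$ has degree 2, there is $r_0\in(0,1)$ such that $r(\mu)\le r_0$ implies $\mu[e^{-g}]\ge\frac12$ and $|\mathcal O_k|\lesssim r(\mu)^k$.

The proof uses two auxiliary results, established in Section 3.

**(a) Decay of the mean-field solution** (Proposition 3.2). There is $v\in\mathbf R^d$ such that, as $t\to\infty$,

$$\sqrt{2t}\,m(\rho_t)\to v,\qquad C(\rho_t)=\frac I{2t}+O(t^{-4/3}),\qquad\|\bar X^j_t\|_p\lesssim t^{-1/2}.\tag{2.8}$$

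**(b) Corrected mean and covariance** (Proposition 3.1). If $F$ is a polynomial in the moments, Itô's formula takes the form

$$\frac d{dt}F(\rho_t)=\mathcal LF(\rho_t),\qquad dF(\mu_t)=\bigl(\mathcal LF+J^{-1}\mathcal QF\bigr)(\mu_t)\,dt+dN^F_t.$$

There are two such functionals, a vector $u$ and a symmetric matrix $V$, with the following properties when $r=r(\mu)\le r_0$. First,

$$u=m+\mathcal O_3,\quad M=m+\mathcal O_3,\quad V=C+\mathcal O_4,\quad S=C+\mathcal O_4,\quad\operatorname{tr}S\lesssim\operatorname{tr}C,\tag{2.9}$$

$$\mathcal Lu=-Cu+\mathcal O_4,\quad\mathcal LV=-2C^2+\mathcal O_5,\quad|\mathcal Qu|\lesssim r\operatorname{tr}C,\quad|\mathcal QV+2S|\lesssim r^2\operatorname{tr}C.\tag{2.10}$$

Second, the martingales satisfy

$$J\operatorname{tr}\tfrac d{dt}\langle N^u\rangle\lesssim\operatorname{tr}C,\qquad J\operatorname{tr}\tfrac d{dt}\langle N^V\rangle\lesssim(\operatorname{tr}C)^2+r^8,\tag{2.11}$$

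and, for every fixed symmetric matrix $B$,

$$\begin{gathered}J\tfrac d{dt}\langle N^u\rangle=2V+O(r^4),\qquad J\tfrac d{dt}\langle N^u,N^V\rangle=O(r^5),\\ J\tfrac d{dt}\langle\operatorname{tr}BN^V\rangle=8\operatorname{tr}(BVBV)+O(r^6).\end{gathered}\tag{2.12}$$

Third, if $\mu$ is supported in the ball of radius $\varrho\le r_0$ about the origin, then

$$\begin{gathered}|u-m|\lesssim\varrho\operatorname{tr}C,\qquad|V-C|+|S-C|\lesssim\varrho^2\operatorname{tr}C,\\ |\mathcal Lu+Cu|\lesssim\varrho^3(\operatorname{tr}C)^{1/2},\qquad|\mathcal LV+2C^2|\lesssim\varrho^3\operatorname{tr}C.\end{gathered}\tag{2.13}$$

*Proof of Theorem 2.1.* It suffices to consider even $p$ and large $J$; for the remaining $J$, take $\Omega_J=\emptyset$. By (2.8), (2.9) and the equation for $\bar X^j$, we have $\|\sup_{n\le t\le n+1}|\bar X^j_t|\|_p\lesssim n^{-1/2}$. We can therefore fix an integer $T\ge3$, independent of $p$ and $J$, such that for all $t,n\ge T$,

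$$r(\rho_t)\le t^{-9/20}\le r_0,\qquad C(\rho_t)\succcurlyeq\frac{3I}{8t},\qquad S(\rho_t)\succcurlyeq\frac I{4t},$$

$$\mathbf E\sup_{n\le t\le n+1}|\bar X^j_t|^{20}\le2^{-21}(n+1)^{-9}.\tag{2.14}$$

Set $\theta=t\wedge J$ and $R_t=\theta^{-9/20}$, and define

$$\tau=\inf\bigl\{t\ge T:\ r(\mu_t)\ge R_t,\ \text{ or }\ t\le J\text{ and }r(\bar\mu_t)\ge R_t/2\bigr\},\qquad\Omega_J=\{\tau=\infty\}.$$

For a functional $F$, write $F_t=F(\mu_t)$ and $\delta F_t=F(\mu_t)-F(\rho_t)$.

**Step 1: Size of the ensemble.** We claim that

$$\|\operatorname{tr}C_t\|_{p,\tau}\lesssim(t\wedge J)^{-1}\qquad(t\ge T).\tag{2.15}$$

Let $\Phi=\operatorname{tr}V_t$. Before $\tau$, (2.9)–(2.11) show that $\Phi=\operatorname{tr}C_t+O(\theta^{-1})$, that the drift of $\Phi$ is

$$-2\operatorname{tr}C_t^2+O(\theta^{-2}+\theta^{-1}\operatorname{tr}C_t),$$

and that its bracket grows at rate $O(\theta^{-1}\Phi^2+\theta^{-3})$.

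Apply Itô's formula to $\Phi^p$. If $|\Phi|\ge c'/\theta$ with $c'$ large, then $\Phi>0$ and the term $-2\operatorname{tr}C_t^2\le-\Phi^2/(2d)$ dominates. Otherwise every term of the drift is $O(\theta^{-p-1})$. In both cases the drift of $\Phi^p$ is at most

$$-(p+1)\theta^{-1}\Phi^p+O(\theta^{-p-1}).$$

Multiply by $\exp((p+1)\int dt/\theta)$, stop at $\tau$, and take expectations on $\{T<\tau\}$. This gives $\mathbf E[\Phi^p1_{t<\tau}]\lesssim\theta^{-p}$, and (2.15) follows.

**Step 2: Coupling up to time $J$, with a small loss.** For $T\le t\le J$, let

$$D(t)=\|X^1_t-\bar X^1_t\|_{p,\tau}+J^{-1/2},\qquad\Delta(t)=\sup_{T\le s\le t}s^{-1/40}D(s).$$

Let $\varphi$ have degree $k\le5$. Before $\tau$, the Cauchy–Schwarz inequality gives

$$|\mu_t[\varphi]-\bar\mu_t[\varphi]|\lesssim R_t^{k-1}\Bigl(\frac1J\sum_j|X^j_t-\bar X^j_t|^2\Bigr)^{1/2}.$$

The Marcinkiewicz–Zygmund inequality and (2.8) give $\|\bar\mu_t[\varphi]-\rho_t[\varphi]\|_p\lesssim t^{-k/2}J^{-1/2}$. The particles are exchangeable and $\tau$ is symmetric in them. Changing one factor at a time in a product, we obtain

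$$\|\delta F_t\|_{p,\tau}\lesssim R_t^{k-1}D(t)\qquad\text{whenever }F=\mathcal O_k.\tag{2.16}$$

By (2.1), all differences at time $T$ are $O(J^{-1/2})$ in the norm $\|\cdot\|_{p,\tau}$.

For the covariance, use $C_t^2-C(\rho_t)^2=C_t\,\delta C_t+\delta C_t\,C(\rho_t)$. Then $\delta V$ has the form required in Lemma 2.6, with

$$B_tY=2\bigl(C_tY+YC(\rho_t)\bigr),\qquad\langle Y,B_tY\rangle\ge\frac3{4t}|Y|^2.$$

By (2.9)–(2.11), (2.15) and (2.16), its forcing has norm $O(t^{-9/5}D(t)+(tJ)^{-1})$, and its noise intensity $G$ has norm $O(t^{-1}J^{-1/2})$. Take $w_t=t^{3/4}$, and note that $\frac34-\frac95+\frac1{40}<-1$. Using (2.9) and (2.16) again, we get

$$\|\delta V_t\|_{p,\tau}+\|\delta C_t\|_{p,\tau}+\|\delta S_t\|_{p,\tau}\lesssim(tJ)^{-1/2}+t^{-3/4}\Delta(t).\tag{2.17}$$

For the mean, use $C_tu_t-C(\rho_t)u(\rho_t)=C_t\,\delta u_t+\delta C_t\,u(\rho_t)$ and $|u(\rho_t)|\lesssim t^{-1/2}$. Then $\delta u$ has the form required in Lemma 2.6 with $B_t=C_t\succcurlyeq0$, and its forcing and noise intensity satisfy

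$$\|F_t\|_{p,\tau}\lesssim t^{-1}J^{-1/2}+t^{-5/4}\Delta(t),\qquad\|G_t\|_{p,\tau}\lesssim(tJ)^{-1/2}.\tag{2.18}$$

The choice $w=1$ gives

$$\|\delta u_t\|_{p,\tau}\lesssim J^{-1/2}\log t+\int_T^ts^{-5/4}\Delta(s)\,ds.$$

For the particles, Lemma 2.6 with $w_t=e^t$ and (2.7) give

$$D(t)\lesssim J^{-1/2}+\int_T^te^{s-t}\|\delta M_s\|_{p,\tau}ds+\Bigl(\int_T^te^{2(s-t)}s\,\|\delta S_s\|_{p,\tau}^2ds\Bigr)^{1/2}.\tag{2.19}$$

Since $M=u+\mathcal O_3$, these estimates combine into

$$D(t)\lesssim J^{-1/2}\log t+\int_T^ts^{-5/4}\Delta(s)\,ds+t^{-1/4}\Delta(t).$$

Beyond a time that depends on $p$ but not on $J$, the coefficient of the last term is at most $\frac12$. Before that time, (2.1) applies. Thus $\Delta(t)\lesssim J^{-1/2}+\int_T^ts^{-5/4}\Delta(s)ds$, and Grönwall's lemma gives $\Delta(J)\lesssim J^{-1/2}$. In particular, for every $p$,

$$\|\delta V_t\|_{p,\tau}+\|\delta C_t\|_{p,\tau}+\|\delta S_t\|_{p,\tau}\lesssim(tJ)^{-1/2}\qquad(T\le t\le J).\tag{2.20}$$

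**Step 3: Removing the loss.** Put

$$\iota_t=\min\Bigl\{\Bigl\|C_t-\frac I{2t}\Bigr\|,\frac1{2t}\Bigr\},\qquad I_t=\int_T^{t\wedge\tau}\iota_s\,ds,\qquad\Psi=\int_T^{J\wedge\tau}|\delta C_s|\Bigl(\frac Js\Bigr)^{1/4}ds.$$

Then $C_t\succcurlyeq(\frac1{2t}-\iota_t)I$. By (2.20) and Minkowski's inequality, $\|\Psi\|_p\lesssim1$ for every $p$. Split the integral $I_J$ at $s_0=J(1+\Psi)^{-4}$ and use (2.8):

$$I_J\le c'+(s_0/J)^{1/4}\Psi+\tfrac12\log(J/s_0)\le c'+1+2\log(1+\Psi).$$

Hence all moments of $e^{I_J}$ are bounded uniformly in $J$.

Apply Lemma 2.6 to $\delta u$ again, now with $w_t=\sqrt t\,e^{-I_t}\le\sqrt t$. The forcing in (2.18) is now known to be $O(t^{-1}J^{-1/2})$, so $\|e^{-I_t}\delta u_t\|_{2p,\tau}\lesssim J^{-1/2}$. Hölder's inequality, followed by (2.19), gives

$$\|\delta u_t\|_{p,\tau}+\|\delta M_t\|_{p,\tau}+\|X^j_t-\bar X^j_t\|_{p,\tau}\lesssim J^{-1/2}\qquad(T\le t\le J).\tag{2.21}$$

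**Step 4: No exit before time $J$.** Apply the Marcinkiewicz–Zygmund and Markov inequalities to the i.i.d. variables $\sup_{n\le t\le n+1}|\bar X^j_t|^{20}$, use (2.14), and sum over the integers $T\le n<J$. The probability that $r(\bar\mu_t)\ge R_t/2$ for some $t\in[T,J]$ is then $O(J^{1-p/2})$.

If this does not happen and $\tau\le J$, then $|X^j_\tau-\bar X^j_\tau|\ge J^{-9/20}/2$ for some $j$. On each unit interval, the supremum of $|X^j-\bar X^j|$ up to time $\tau$ is $O(J^{-1/2})$ in $L^p$. This follows from Lemma 2.6, (2.7), (2.20) and (2.21), or from (2.1) when $\tau=T$. A union bound over particles and intervals gives

$$\mathbf P(\tau\le J)\lesssim J^{2-p/20}.$$

**Step 5: Collapse after time $J$.** For $J\le t<\tau$, every particle lies in the ball of radius

$$\varrho=J^{1/20}R_J=J^{-2/5}.$$

The point is that $\varrho^3=o(1/J)$. By (2.10) and (2.13), $\Phi=(1+o(1))\operatorname{tr}C_t$, and the drift of $\Phi$ is at most $-\Phi/J$ for large $J$. Therefore $\|\operatorname{tr}C_t\|_{1,\tau}\lesssim J^{-1}e^{-t/J}$. Interpolating with (2.15) for the exponent $2p$ gives

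$$\|\operatorname{tr}C_t\|_{p,\tau}\lesssim J^{-1}e^{-ct/J}\qquad(t\ge J).\tag{2.22}$$

In the same range of times,

$$du_t=\Bigl(-C_tu_t+O\bigl(J^{-6/5}\sqrt{\operatorname{tr}C_t}\bigr)\Bigr)dt+dN^u_t.$$

Lemma 2.6 with $w=1$, together with (2.11), (2.21) and (2.22), gives the first bound below. The second follows by integrating this equation from $sJ$, using Hölder's inequality for the term $C_tu_t$. For $s\ge1$,

$$\Bigl\|1_{J<\tau}\sup_{J\le t\le\tau}|u_t|\Bigr\|_p\lesssim J^{-1/2},\qquad\Bigl\|1_{sJ<\tau}\sup_{sJ\le t\le\tau}|u_t-u_{sJ}|\Bigr\|_p\lesssim J^{-1/2}e^{-cs}.\tag{2.23}$$

The deviations $y^j=X^j-m_t$ solve

$$dy^j=-y^jdt+\sigma_t\Bigl(dW^j-\frac1J\sum_idW^i\Bigr),$$

and $\|y^j_J\|_{p,\tau}\lesssim J^{-1/2}$ by (2.8) and (2.21). Lemma 2.6 with $w_t=e^t$ and (2.22) show that, for integers $n\ge J$,

$$\Bigl\|1_{J<\tau}\sup\{|y^j_t|:n\le t\le n+1,\ t\le\tau\}\Bigr\|_p\lesssim J^{-1/2}e^{-cn/J},\tag{2.24}$$

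where $\sup\emptyset=0$. The $p$-th powers of these norms, summed over $n$ and $j$, total $O(J^{2-p/2})$. If $J<\tau<\infty$, then

$$J^{-9/20}=r(\mu_\tau)\le|u_\tau|+O(J^{-27/20})+\max_j|y^j_\tau|.$$

By Markov's inequality, this event has probability $O(J^{2-p/20})$.

**Conclusion.** As $p$ is arbitrary, $\mathbf P(\Omega_J^c)\lesssim J^{-k}$ for every $k$. On $\Omega_J$, (2.23) and (2.24) show that $u_t$ converges and $y^j_t\to0$ almost surely. By (2.13), all particles then converge to $X_\infty=\lim u_t$, at the rate stated in (2.3).

Estimate (2.2) follows from (2.1) for $t\le T$, and from (2.21) for $T\le t\le J$. For $t\ge J$, both $X^j_t1_{\Omega_J}$ and $\bar X^j_t$ are $O(J^{-1/2})$ in $L^p$. Finally, (2.2) and (2.8) give the first bound in (2.3). ∎

### 2.5 Law of the final error

We use the following theorem of Rider and Valkó [18, Theorem 1]. Let $\mathsf B$ be a $d\times d$ matrix of independent Brownian motions, let $n>d-1$, and let

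$$d\mathsf M_t=\mathsf M_t\,d\mathsf B_t+\tfrac{1-n}2\,\mathsf M_t\,dt,\qquad\mathsf M_0=I.\tag{2.25}$$

Then $\mathsf M_t$ is invertible for all $t$, and $\mathsf A=\int_0^\infty\mathsf M_t\mathsf M_t^{\mathsf T}dt$ is finite. Its inverse has the standard Wishart law with $n$ degrees of freedom.

*Proof of Theorem 2.2.* The quantity defining $\kappa$ is affine invariant, so (2.8) gives $\kappa=|v|^2$.

**Step 1: The limit on the time scale $J$.** For $s\ge T/J$, put

$$U^J_s=\sqrt J\,u_{Js\wedge\tau}1_{\tau>T},\qquad\Gamma^J_s=J\,V_{Js\wedge\tau}1_{\tau>T}.$$

These processes are $O(J)$ pathwise, so $\Omega_J^c$ contributes negligibly to all moments. On compact subsets of $(0,\infty)$, they are bounded in every $L^p$ by the estimates of Section 2.4. By (2.9)–(2.12), the same is true of their drifts and bracket rates. Kolmogorov's criterion gives tightness.

Let $(U,\Gamma)$ be a subsequential limit in law, and note that $\Gamma\succcurlyeq0$. On compact sets, $R_{Js}\lesssim J^{-9/20}$. After rescaling, the remainders in the drifts are therefore $O(J^{-3/10})$ for $U^J$ and $O(J^{-1/4})$ for $\Gamma^J$. Those in the brackets are $O(J^{-7/10})$. By uniform integrability, the limit satisfies

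$$dU=-\Gamma U\,ds+dN,\qquad d\Gamma=-2(\Gamma^2+\Gamma)\,ds+dN'\tag{2.26}$$

on $(0,\infty)$. Here $N$ and $N'$ are orthogonal continuous martingales with

$$d\langle N\rangle=2\Gamma\,ds,\qquad d\langle\operatorname{tr}BN'\rangle=8\operatorname{tr}(B\Gamma B\Gamma)\,ds\quad(B\text{ symmetric}).$$

By (2.8), (2.20) and (2.21),

$$\Bigl\|\Gamma_s-\frac I{2s}\Bigr\|_2\lesssim s^{-1/2},\qquad\Bigl\|U_s-\frac v{\sqrt{2s}}\Bigr\|_2\lesssim1\qquad(0<s\le1).\tag{2.27}$$

The second bound in (2.23) is uniform in $J$. It follows that $U_\infty=\lim_{s\to\infty}U_s$ exists, and that $\sqrt JX_\infty\to U_\infty$ in law along the subsequence.

**Step 2: Removing the nonlinear drift.** By (2.27), $\Gamma_s-I/(2s)$ is almost surely integrable near $0$. Hence there is an adapted invertible solution of

$$\dot\Pi_s=\Pi_s\Gamma_s,\qquad\Pi_s/\sqrt{2s}\to I\quad(s\downarrow0).$$

Define

$$\hat U=\Pi U,\qquad\hat\Gamma=\Pi\Gamma\Pi^{\mathsf T},\qquad Q=\Pi\Pi^{\mathsf T}.$$

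Then $|U|^2=\hat U^{\mathsf T}Q^{-1}\hat U$. By (2.27), $(\hat U_s,\hat\Gamma_s,Q_s)\to(v,I,0)$ in probability as $s\downarrow0$. The product rule turns (2.26) into

$$d\hat U=\Pi\,dN,\qquad d\hat\Gamma=-2\hat\Gamma\,ds+\Pi\,dN'\,\Pi^{\mathsf T},\qquad dQ=2\hat\Gamma\,ds.\tag{2.28}$$

The two new martingale terms are orthogonal, and their brackets are those of $N$ and $N'$ with $\hat\Gamma$ in place of $\Gamma$.

**Step 3: Solving the equations.** Take $n=d+2$ in (2.25). Since $d\mathsf B\,d\mathsf B^{\mathsf T}=d\,I\,dt$, Itô's formula gives

$$d(\mathsf M\mathsf M^{\mathsf T})=-\mathsf M\mathsf M^{\mathsf T}dt+\mathsf M(d\mathsf B+d\mathsf B^{\mathsf T})\mathsf M^{\mathsf T}.$$

Given data at a time $\delta>0$ with $\hat\Gamma_\delta\succ0$, a solution of the martingale problem (2.28) is therefore

$$\hat\Gamma_{\delta+s}=\hat\Gamma_\delta^{1/2}\mathsf M_{2s}\mathsf M_{2s}^{\mathsf T}\hat\Gamma_\delta^{1/2},\qquad d\hat U=(2\hat\Gamma)^{1/2}dW,$$

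with $W$ a Brownian motion independent of $\mathsf B$. It never leaves the open cone $\hat\Gamma\succ0$, on which the drift and a square root of the diffusion matrix are smooth. The solution is thus unique in law.

Condition on the past at time $\delta$, on the event $\hat\Gamma_\delta\succ0$. The pair $(\hat U_\infty,Q_\infty)$ then has the law of

$$\bigl(\hat U_\delta+\mathsf A_\delta^{1/2}\xi,\ Q_\delta+\mathsf A_\delta\bigr),\qquad\mathsf A_\delta=\hat\Gamma_\delta^{1/2}\mathsf A\hat\Gamma_\delta^{1/2},$$

where $\xi\sim\mathcal N(0,I_d)$ is independent of $\mathsf A$. Letting $\delta\downarrow0$, we find

$$|U_\infty|^2\overset{\rm law}=\bigl|\xi+\mathsf A^{-1/2}v\bigr|^2.$$

The Wishart law gives $v^{\mathsf T}\mathsf A^{-1}v\overset{\rm law}=\kappa\chi$. By rotation invariance of $\xi$, the variable $|U_\infty|^2$ has the law on the right of (2.4), whatever the subsequence.

In the present coordinates, the left side of (2.4) is $2Jg(X_\infty)=J|X_\infty|^2(1+O(|X_\infty|))$. This proves (2.4). Convergence of moments follows from (2.23) and $|g(x)|\lesssim|x|^2$. ∎

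## 3 Auxiliary results

### 3.1 Corrected mean and covariance

For a measure $\mu$, write $y=x-m(\mu)$ and define, for $z\in\mathbf R^d$,

$$h=\mu[|y|^2y],\qquad\Theta[z]=\mu[(z\cdot y)\,yy^{\mathsf T}],\qquad\Xi=\mu[|y|^2yy^{\mathsf T}]-C\operatorname{tr}C-2C^2.$$

The first two are contractions of the third cumulant of $\mu$, and the last is a contraction of the fourth.

**Proposition 3.1.** *Statements (2.9)–(2.13) hold for*

$$u=m-\tfrac16h,\qquad V=C-\tfrac23\Theta[m]-\tfrac14\Xi.$$

*Proof.* **Expansion of the weights.** By (2.6), the function $\psi=e^{-g}-1+|x|^2/2$ has degree 3. With $Z=\mu[e^{-g}]$ and $\omega=e^{-g}/Z$, we have

$$\omega-1=-\tfrac12\bigl(|x|^2-\mu[|x|^2]\bigr)+\epsilon,\qquad\epsilon=\frac{\psi-\mu[\psi]}Z+\frac{Z-1}{2Z}\bigl(|x|^2-\mu[|x|^2]\bigr).$$

Substitute $|x|^2-\mu[|x|^2]=2m\cdot y+|y|^2-\operatorname{tr}C$, and put $b=M-m$. This yields the exact identities

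$$\begin{aligned}b&=\mu[(\omega-1)y]=-Cm-\tfrac12h+\mu[\epsilon y],\\ S-C&=\mu[(\omega-1)yy^{\mathsf T}]-bb^{\mathsf T}=-\Theta[m]-\tfrac12\Xi-C^2+\mu[\epsilon yy^{\mathsf T}]-bb^{\mathsf T}.\end{aligned}$$

Here $\mu[\epsilon y]=\mathcal O_4$ and $\mu[\epsilon yy^{\mathsf T}]=\mathcal O_5$. Also $S\preccurlyeq\mu[\omega yy^{\mathsf T}]$, and $\omega$ is bounded. This proves (2.9).

**The mean-field drift.** We have $\mathcal Lm=b$ and $\mathcal LC=2(S-C)$. Over a time $t$, the mean-field flow dilates a measure by $e^{-t}$ and convolves it with a Gaussian. So $\mathcal L$ multiplies cumulants of order $k\ge3$ by $-k$, and

$$\mathcal Lh=-3h,\qquad\mathcal L(\Theta[m])=-3\Theta[m]+\Theta[b],\qquad\mathcal L\Xi=-4\Xi.$$

The terms $h$, $\Theta[m]$ and $\Xi$ now cancel:

$$\mathcal Lu=-Cu-\tfrac16Ch+\mu[\epsilon y],\qquad\mathcal LV=-2C^2+2\mu[\epsilon yy^{\mathsf T}]-2bb^{\mathsf T}-\tfrac23\Theta[b].$$

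This gives the first two statements of (2.10). If $\mu$ is supported in the ball of radius $\varrho$, then $|y|\le2\varrho$, $|\omega-1|\lesssim\varrho^2$ and $|\epsilon|\lesssim\varrho^3$ on the support. Hence $|b|\lesssim\varrho^2(\operatorname{tr}C)^{1/2}$, and the identities above give (2.13).

**The finite-size terms.** Let $F=\mathsf p(\mu[\varphi_1],\dots,\mu[\varphi_n])$, where $\mathsf p$ is a polynomial and the $\varphi_i$ are monomials. Then

$$\mathcal QF=\sum_{i,l}\partial_{il}\mathsf p\;\mu[\nabla\varphi_i\cdot S\nabla\varphi_l],\qquad dN^F=\frac1J\sum_{j,i}\partial_i\mathsf p\;\nabla\varphi_i(X^j)\cdot\sigma\,dW^j.$$

The correctors $u-m$ and $V-C$ are homogeneous under dilations, of degrees $k=3$ and $k=4$. For each of them, therefore,

$$|\mathcal QF|\lesssim r^{k-2}\operatorname{tr}C,\qquad J\operatorname{tr}\tfrac d{dt}\langle N^F\rangle\lesssim r^{2k-2}\operatorname{tr}C.$$

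For the uncorrected quantities, $\mathcal Qm=0$ and $\mathcal QC=-2S$. For symmetric $B$,

$$dN^m=\frac1J\sum_j\sigma\,dW^j,\qquad\operatorname{tr}(B\,dN^C)=\frac2J\sum_jBy^j\cdot\sigma\,dW^j.$$

Their bracket rates are $2S/J$ and $8\operatorname{tr}(BSBC)/J$, and they are orthogonal because $\sum_jy^j=0$. Adding the correctors and using the Cauchy–Schwarz inequality for the cross terms gives the rest of (2.10), as well as (2.11) and (2.12). ∎

### 3.2 Decay of the mean-field solution

Equation (1.2) is linear once its coefficients are known. Hence $\rho_t$ is the law of $e^{-t}X_0$ plus an independent variable with law $\gamma_t=\mathcal N(a_t,\Sigma_t)$, where

$$\dot a=M(\rho_t)-a,\qquad\dot\Sigma=2\bigl(S(\rho_t)-\Sigma\bigr),\qquad a_0=0,\quad\Sigma_0=0.\tag{3.1}$$

By (H3), $S(\rho_0)\succ0$, so $P_t=\Sigma_t^{-1}$ exists for $t>0$.

For any Gaussian $\gamma=\mathcal N(a,\Sigma)$, possibly degenerate, let $\nu\propto e^{-g}\gamma$ and

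$$q=\nu[\nabla g],\qquad H=\nu[D^2g]-\operatorname{Cov}_\nu(\nabla g)\preccurlyeq KI.$$

Gaussian integration by parts reads $\nu[(x-a)\varphi]=\Sigma\,\nu[\nabla\varphi-\varphi\nabla g]$. Applied to $1$ and to the components of $\nabla g-q$ and $x-M(\gamma)$, it gives

$$M(\gamma)=a-\Sigma q,\qquad\operatorname{Cov}_\nu(x,\nabla g)=\Sigma H,\qquad S(\gamma)=\Sigma-\Sigma H\Sigma.\tag{3.2}$$

Condition on $X_0$ under the reweighted law. The law of total covariance and (3.2) show that $S(\rho_t)\succcurlyeq\Sigma_t-K\Sigma_t^2$. Therefore $\dot P=2P(\Sigma-S(\rho_t))P\preccurlyeq2KI$, and

$$\Sigma_t\succcurlyeq\frac ct\,I\qquad(t\ge1).\tag{3.3}$$

This bound does not require convergence of $\rho_t$.

**Proposition 3.2.** *If $\rho_t\to\delta_0$ weakly, then (2.8) holds.*

*Proof.* The assumption forces $a_t\to0$ and $\Sigma_t\to0$. The functions $e^{-g}$, $xe^{-g}$ and $xx^{\mathsf T}e^{-g}$ have gradients of polynomial growth. Thus $M(\rho_t)-M(\gamma_t)$ and $S(\rho_t)-S(\gamma_t)$ are $O(e^{-t})$.

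The density of $\nu$ with respect to $\gamma_t$ is bounded uniformly in $t$. By (2.6) and (3.2),

$$q=a+O(|a|^2+|\Sigma|),\qquad H=I+O(|a|+|\Sigma|^{1/2}).$$

Equations (3.1)–(3.3) give

$$\dot a=-\Sigma q+O(e^{-t}),\qquad\dot P=2H+O(t^2e^{-t}).$$

It follows first that $P_t=2t(I+o(1))$. Then $\frac d{dt}|a|\le-|a|/(3t)+O(t^{-2})$ for large $t$, so $|a_t|\lesssim t^{-1/3}$. This improves the first estimate to $P_t=2tI+O(t^{2/3})$, that is, $\Sigma_t=I/(2t)+O(t^{-4/3})$. Consequently,

$$\Bigl|\frac d{dt}(\sqrt t\,a_t)\Bigr|\lesssim t^{-4/3}|\sqrt t\,a_t|+t^{-3/2}.$$

Both coefficients are integrable at infinity, so $\sqrt{2t}\,a_t$ converges. The term $e^{-t}X_0$ is exponentially small in every $L^p$, and (2.8) follows. ∎

## 4 Proof of the global convergence result

In this section, constants do not depend on $\beta$, and $o(1)$ refers to $\beta\to\infty$, uniformly in time. The assumptions of Theorem 2.3 and (H2) give

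$$g(x)\ge c_0\min\{|x|^2,\beta\}\tag{4.1}$$

for some $c_0>0$. We write $\zeta(x)=\nabla g(x)-x$, $Z_t=\rho_t[e^{-g}]$ and $\nu_t=e^{-g}\rho_t/Z_t$.

By Itô's formula, $\frac d{dt}\log Z_t=\mathcal I(\rho_t)$, where, with $\nu\propto e^{-g}\rho$,

$$\mathcal I(\rho)=\operatorname{tr}\operatorname{Cov}_\nu(x,\nabla g)+\operatorname{tr}\bigl(S(\rho)\,\nu[\nabla g\nabla g^{\mathsf T}-D^2g]\bigr).$$

For a Gaussian, (3.2) turns this into

$$\mathcal I(\gamma)=q^{\mathsf T}S(\gamma)q+|\Sigma^{1/2}H\Sigma^{1/2}|^2\ge0.\tag{4.2}$$

This is the continuous-time form of the monotonicity of expectation–maximization updates; see [1, 8].

We also need a moment bound. Suppose that $\log\beta\le\ell\le c_0\beta/5$ and that $Z_s\ge e^{-\ell}$ for $s\le t$. Put $r_\ell^2=5\ell/c_0$. By (4.1),

$$\nu_s\bigl[|x|^k1_{|x|>r_\ell}\bigr]\le e^{-4\ell}\rho_s[|x|^k].$$

Let $n=\sup_{s\le t}\nu_s[|x|^2]$. By (3.1), $\rho_s[|x|^k]\lesssim(\beta+n)^{k/2}$. Thus $n\le\beta+c'e^{-4\ell}(\beta+n)$, and $n\lesssim\beta$ for large $\beta$. We conclude that, for $s\le t$ and each fixed $k$,

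$$\rho_s[|x|^k]\lesssim\beta^{k/2},\qquad\nu_s\bigl[|x|^k1_{|x|>r_\ell}\bigr]\lesssim\beta^{k/2}e^{-4\ell}.\tag{4.3}$$

The first bound also holds for $\gamma_s$.

### 4.1 Convergence to the global minimizer

We show that $\rho_t\to\delta_0$ for large $\beta$, so that Theorems 2.1 and 2.2 apply. Take $\ell=\varepsilon\beta$ and $\eta=K\beta^{-1/2}r_\ell=K(5\varepsilon/c_0)^{1/2}$. Fix $\varepsilon\le c_0/5$ so small that

$$4d\eta^2\le\tfrac1{50},\qquad\eta+8dK^2\eta\le\tfrac12.$$

**Step 1: A lower bound on $\mathcal I$.** Let $\rho$ and its reweighting $\nu$ satisfy the bounds (4.3), and put $\varsigma=\operatorname{tr}S(\rho)$. On the ball of radius $r_\ell$, we have $\|D^2g-I\|\le\eta$. The contributions from outside this ball are exponentially small in $\beta$. Up to such errors,

$$\|\nu[D^2g]-I\|\le\eta,\qquad\operatorname{tr}\operatorname{Cov}_\nu(\zeta)=\tfrac12\iint|\zeta(x)-\zeta(x')|^2d\nu\,d\nu\le\eta^2\varsigma.$$

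Hence $\operatorname{tr}\operatorname{Cov}_\nu(x,\nabla g)\ge(1-\eta)\varsigma$ and $\operatorname{tr}(S\nu[D^2g])\le(1+\eta)\varsigma$, again up to such errors. Moreover,

$$\operatorname{tr}\bigl(S\nu[\nabla g\nabla g^{\mathsf T}]\bigr)\ge\operatorname{tr}\bigl(S\operatorname{Cov}_\nu(x+\zeta)\bigr)\ge\tfrac12\operatorname{tr}S^2-\varsigma\operatorname{tr}\operatorname{Cov}_\nu(\zeta).$$

Since $\operatorname{tr}S^2\ge\varsigma^2/d$, for large $\beta$ we obtain

$$\mathcal I(\rho)\ge\frac{\varsigma^2}{4d}-2\eta\varsigma-o(1)\ge-\frac1{40}.\tag{4.4}$$

**Step 2: The mass $Z_t$ stays large.** Because $x_*\in\operatorname{supp}\rho_0$, we have $Z_0\ge e^{-\ell/4}$ for large $\beta$. By (4.4) and continuity, $Z_t\ge e^{-\ell/2}$ for $t\le10\ell$.

Now let $t\ge10\ell$, and suppose that $Z$ has stayed above $e^{-\ell}$ so far. The integrals of $e^{-g}$, $xe^{-g}$ and $xx^{\mathsf T}e^{-g}$ against $\rho_t$ and $\gamma_t$ differ by $O(\beta^{c'}e^{-t})$. Therefore $\Lambda_t=\log\gamma_t[e^{-g}]$ equals $\log Z_t+o(1)$. Likewise, the weighted means and covariances of $\rho_t$ and $\gamma_t$ differ by $O(\beta^{c'}e^{2\ell-t})$.

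With $q$ and $H$ evaluated at $\gamma_t$,

$$\dot\Lambda=-q\cdot\dot a+\tfrac12\operatorname{tr}\bigl((qq^{\mathsf T}-H)\dot\Sigma\bigr),$$

and the coefficients $q$ and $qq^{\mathsf T}-H$ are $O(\beta e^\ell)$. By (3.1), (3.2) and (4.2),

$$\dot\Lambda_t=\mathcal I(\gamma_t)+O(\beta^{c'}e^{3\ell-t}).$$

The error has integral $o(1)$ over $[10\ell,\infty)$, and $\mathcal I(\gamma_t)\ge0$. Hence $Z_t\ge e^{-\ell}$ for all times. Since $\Lambda\le0$, it also follows that $\Lambda_t$ converges and $\int^\infty\mathcal I(\gamma_t)dt<\infty$.

**Step 3: Identifying the limit.** Fix a large $\beta$ and choose $t_n\to\infty$ with $t_n\mathcal I(\gamma_{t_n})\to0$. By (4.3), we may assume that $\gamma_{t_n}\to\gamma=\mathcal N(a,\Sigma)$. By (3.2), (3.3) and (4.2), for large $n$,

$$S(\gamma_{t_n})\succcurlyeq\tfrac12\Sigma_{t_n}\succcurlyeq\frac{c_\beta}{t_n}I,$$

with $c_\beta>0$. So (4.2) shows that the limit satisfies $q=0$ and $\Sigma^{1/2}H\Sigma^{1/2}=0$.

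The measure $\gamma$ has $\gamma[e^{-g}]\ge e^{-\ell}$ and satisfies (4.3). Applying (4.4) with $\mathcal I(\gamma)=0$ gives $\varsigma\le8d\eta+o(1)$. Consequently

$$H\succcurlyeq\bigl(1-\eta-K^2\varsigma-o(1)\bigr)I\succ0,$$

and therefore $\Sigma=0$. Now $\nabla g(a)=q=0$ and $g(a)\le\ell$. By (4.1), $|a|\le r_\ell$, so $|a|=|\zeta(a)|\le\eta|a|$ and $a=0$.

Thus $\Lambda_{t_n}\to0$. Since $\Lambda_t$ converges, $\gamma_t[e^{-g}]\to1$. By (4.1), $\gamma_t$ converges weakly to $\delta_0$, and so does $\rho_t$.

### 4.2 The value of $\kappa$ for Gaussian initial data

Let $\rho_0$ be Gaussian. Then $\rho_t=\mathcal N(a_t,\Sigma_t)$, where $(a,\Sigma)$ solves the equations in (3.1), now started from the mean and covariance of $\rho_0$. Put $k_t=a_t^{\mathsf T}P_ta_t$. Its initial value is $|C_0^{-1/2}(m_0-x_*)|^2$, and its limit is $\kappa$.

By (4.2), $Z_t\ge Z_0\gtrsim\beta^{-d/2}$. Taking $\ell=d\log\beta$ in (4.3) gives

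$$n_t:=\nu_t[|x|^4]^{1/4}\lesssim(\log\beta)^{1/2}.$$

By (2.6), $\nu_t[|\zeta|^2]^{1/2}\lesssim\beta^{-1/2}n_t^2$. Hence $E=\operatorname{Cov}_{\nu_t}(x,\zeta)=o(1)$. The identities (3.2) can be rewritten as

$$(I+P)M=Pa-\nu_t[\zeta],\qquad S(I+P)=I-E.\tag{4.5}$$

Together with (3.1), they give

$$\dot k=2Pa\cdot(M-SPa)=2Pa\cdot\bigl(EM-S\nu_t[\zeta]\bigr).$$

By (4.5), $|S^{1/2}Pa|^2\le k\operatorname{tr}(SP)\lesssim k$. The Cauchy–Schwarz inequality then yields

$$|\dot k_t|\lesssim\sqrt{k_t}\;\beta^{-1/2}n_t^3.\tag{4.6}$$

It remains to integrate $n_t^3$. By (4.5), $S=(I+P)^{-1}+o(1)$, so

$$\dot\Sigma=-2\Sigma^2(I+\Sigma)^{-1}+o(1).$$

Thus $\frac d{dt}\|\Sigma\|\le-\|\Sigma\|/2$ almost everywhere on $\{\|\Sigma\|\ge\frac12\}$. Since $\|\Sigma_0\|\lesssim\beta$, we have $\|\Sigma_t\|\le\frac12$ for all $t$ beyond some $t_1\lesssim\log\beta$. For such $t$,

$$\dot P=2H=2(I-S)+o(1)\succcurlyeq I,\qquad\text{so}\qquad\|\Sigma_t\|\le(2+t-t_1)^{-1}.$$

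As long as $k_t\le k_0+1$, we also have $|a_t|^2\lesssim\|\Sigma_t\|$. Jensen's inequality then gives $Z_t\gtrsim1$, and hence $n_t\lesssim(2+t-t_1)^{-1/2}$ for $t\ge t_1$.

Integrating (4.6) gives $|k_t-k_0|\lesssim\beta^{-1/2}(\log\beta)^{5/2}$ as long as $k\le k_0+1$. For large $\beta$, this estimate therefore holds at all times. This proves (2.5) and completes the proof of Theorem 2.3. ∎

## 5 Extensions and perspectives for future work

The prefactor in Theorem 2.2 is explicit, but it is asymptotic as $J\to\infty$ at fixed $\beta$. We do not estimate $\beta_0$, or the ensemble size at which this regime begins. Both may depend badly on the dimension.

We also do not control the particles on $\Omega_J^c$. Removing the indicator from (2.2) would require all-time moment bounds for ensembles far from the minimizer.

Finally, the theorems concern the continuous-time dynamics in optimization mode, near a nondegenerate minimizer. The sampling mode, the time-discrete scheme of [6] and degenerate minimizers are not covered.
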